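\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[4-d gradient Ricci solitons with harmonic Weyl curvature]{A short proof of the classification of 4-d gradient Ricci solitons with harmonic Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
J. Kim showed that a 4-dimensional gradient Ricci soliton with $\delta W=0$, complete or not, is Einstein, locally conformally flat, or locally isometric to one of two explicit models. We give a short, self-contained proof. The second Bianchi identity, read along one gradient line of the potential, yields a quadratic equation for the principal curvatures of the level sets. So there are at most two of them. When there are two, the formula for the sum of the roots shows that they are constant on the level sets, and one further differentiation produces the two models.
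\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M,g)$ with a smooth function $f$ is a gradient Ricci soliton if
\begin{equation}\label{sol}
\nabla df+Rc=\lambda g
\end{equation}
for a constant $\lambda$, where $Rc$ is the Ricci tensor. One speaks of shrinking, steady and expanding solitons when $\lambda>0$, $\lambda=0$ and $\lambda<0$. They model singularities of the Ricci flow, and many classification results are known under conditions on the Weyl tensor $W$.

Cao and Chen \cite{CC1} and Catino and Mantegazza \cite{CM} classified the complete steady solitons with $W=0$. Under the weaker condition $\delta W=0$ of harmonic Weyl curvature, complete shrinking solitons were classified by Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG} and Munteanu and Sesum \cite{MS}. In dimension four, Kim \cite[Theorem 1.1]{K1} removed both the completeness and the sign condition on $\lambda$. Our purpose is to give a short proof of his theorem.

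\begin{thm}[Kim]\label{local}
Let $(M,g,f)$ be a connected four dimensional gradient Ricci soliton with $\delta W=0$, not assumed complete. Then one of the following holds.

\smallskip
{\rm (i)} $f$ is constant and $g$ is Einstein.

\smallskip
{\rm (ii)} $\lambda\neq0$, and every point has a neighborhood isometric to a domain in $\mathbb{R}^2\times N_\lambda$, the product of the Euclidean plane and a surface of constant curvature $\lambda$. There $f=\frac{\lambda}{2}|x|^2+C$, with $x\in\mathbb{R}^2$ and $C$ a constant.

\smallskip
{\rm (iii)} $\lambda=0$, and every point has a neighborhood with coordinates $(s,t,x_3,x_4)$, $s>0$, in which
\[
g=ds^2+s^{\frac23}dt^2+s^{\frac43}(dx_3^2+dx_4^2),\qquad f=\tfrac23\ln s+C.
\]

{\rm (iv)} $f$ is not constant and $g$ is locally conformally flat. Near every point of the open dense set $\{\nabla f\neq0\}$, the metric is a warped product $ds^2+h(s)^2\tilde g$, where $\tilde g$ is a 3-dimensional metric of constant curvature.
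\end{thm}

As in \cite{K1}, the complete steady case follows.

\begin{cor}[Kim]\label{steady}
Up to scaling, the Bryant soliton is the only complete four dimensional steady gradient Ricci soliton with $\delta W=0$ that is not Ricci flat.
\end{cor}

The proof in \cite{K1} uses Derdzi\'nski's theory of Codazzi tensors \cite{De} and has three main steps. The traces of the powers of $Rc$ are used to show that the Ricci eigenvalues are constant on the level sets of $f$. Three distinct eigenvalues tangent to a level set are then excluded by computing the structure functions of an eigenframe. Finally, the case of two is resolved by a case analysis of an overdetermined system of ordinary differential equations.

Kim \cite{K2} later treated all dimensions, using a refined frame field that is parallel along $\nabla f$, and Li \cite{Li} studied the multiply warped case. Closest to our argument is the work of Borges, Hor\'acio and dos Santos \cite{BHS}; see also \cite{BHS2}. They bound the number of eigenvalues by showing that the principal curvatures of the level sets solve a quadratic equation, and the idea of using such an equation should be credited to them. In \cite{BHS} it is derived after the constancy of the eigenvalues and a multiply warped product structure are in place, the latter under the extra hypothesis that the Ricci eigendistributions come from a local product decomposition.

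The new point here is that in dimension four a quadratic equation comes directly from the second Bianchi identity, before anything is known about the individual eigenvalues or their eigendistributions. This equation replaces the first two of Kim's steps, and the relation it supplies reduces the third to a few lines. No connection coefficients are computed. Besides textbook Riemannian geometry, the proof of Theorem \ref{local} uses only the real analyticity of solitons, and only in the last section.

In section 2 we collect the basic identities along the gradient lines of $f$. In section 3 we derive the quadratic equation. Sections 4 and 5 treat level sets with two principal curvatures and with one, respectively, and section 6 completes the proofs.

\section{Gradient Ricci solitons with harmonic Weyl curvature}

Throughout, $(M,g,f)$ is as in Theorem \ref{local}. We write $R$ for the scalar curvature and identify symmetric 2-tensors with endomorphisms. Our convention is $Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $Rm(X,Y,Z,T)=\langle Rm(X,Y)Z,T\rangle$. The condition $\delta W=0$ means that $Rc-\frac R6g$ is a Codazzi tensor \cite[Chapter 16]{Be}, that is,
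\begin{equation}\label{cod}
(\nabla_XRc)Y-(\nabla_YRc)X=\tfrac16\big(dR(X)Y-dR(Y)X\big).
\end{equation}

On the open set $U=\{\nabla f\ne0\}$ put $\phi=|\nabla f|$ and $E_1=\nabla f/\phi$. A prime denotes the derivative along $E_1$. For $X\perp E_1$ let $SX=\nabla_XE_1$. Thus $S$ is the shape operator of the level sets of $f$. We denote its eigenvalues by $\zeta_2,\zeta_3,\zeta_4$ and its trace by $H$.

The first lemma is known from \cite{FG,CC2,K1}; we include its proof.

\begin{lemma}\label{radial}
There is a smooth function $\kappa$ on $U$ such that, for all $X,Y$,
\begin{equation}\label{rad}
Rm(X,Y)E_1=\kappa\big(\langle Y,E_1\rangle X-\langle X,E_1\rangle Y\big).
\end{equation}
Moreover,
\begin{equation}\label{basic}
\nabla_{E_1}E_1=0,\qquad \phi'=\lambda-3\kappa,\qquad Rc=\lambda\,{\rm Id}-\phi S\ \text{ on }E_1^\perp.
\end{equation}
Locally $E_1=\nabla s$ for a function $s$, and $f,\phi,\kappa,H$ depend only on $s$.
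\end{lemma}

\begin{proof}
By \eqref{sol} and \eqref{cod},
\[
Rm(X,Y)\nabla f=(\nabla_YRc)X-(\nabla_XRc)Y=\tfrac16\big(dR(Y)X-dR(X)Y\big).
\]
The left side is orthogonal to $\nabla f$, so $dR\wedge df=0$. Defining $\kappa$ by $dR=6\kappa\,df$, we get \eqref{rad}. Its trace gives $Rc(E_1)=3\kappa E_1$, hence $\nabla\phi=\nabla_{E_1}\nabla f=(\lambda-3\kappa)E_1$. Now \eqref{basic} follows from
\[
\lambda X-Rc(X)=\nabla_X(\phi E_1)=d\phi(X)E_1+\phi\nabla_XE_1 .
\]
Since $d\phi$ and $dR$ are multiples of $df$, both $\phi$ and $R$ are locally functions of $f$. Put $s=\int df/\phi$. Then $f,\phi,R$ depend only on $s$. So do $\kappa=\frac13(\lambda-\phi')$ and $H$, because $\phi'+\phi H=\Delta f=4\lambda-R$.
\end{proof}

Let $\Sigma\subset\{s=s_0\}$ be a small piece of the level set through a point of $U$. The flow of $E_1$ identifies a neighborhood of that point with $I\times\Sigma$, for an interval $I$, and there $g=ds^2+g_s$ with $g_s$ a family of metrics on $\Sigma$.

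\begin{lemma}\label{jacobi}
Let $X\in T_x\Sigma$ be a unit vector with $SX=cX$. Let $E$ be its parallel transport along $I\times\{x\}$, and let $y(s)$ solve
\[
y''+\kappa y=0,\qquad y(s_0)=1,\qquad y'(s_0)=c.
\]
Then the flow of $E_1$ carries $X$ to $yE$, and $SE=\zeta E$, where $\zeta=y'/y$ satisfies
\begin{equation}\label{ric}
\zeta'=-\zeta^2-\kappa .
\end{equation}
In particular, if the eigenvalues of $S$ are constant on $\Sigma$, then $g_s$ is obtained from $g_{s_0}$ by multiplying it on each eigenspace by the corresponding $y(s)^2$.
\end{lemma}

\begin{proof}
The flow lines are geodesics by \eqref{basic}. So the flow carries $X$ to a nowhere vanishing Jacobi field $J\perp E_1$, with $\nabla_{E_1}J=\nabla_JE_1=SJ$. By \eqref{rad} the Jacobi equation reads $\nabla_{E_1}\nabla_{E_1}J+\kappa J=0$. Hence $J=yE$ and $ySE=y'E$. Equation \eqref{ric} restates the equation for $y$. The last assertion holds because parallel transport preserves inner products.
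\end{proof}

\section{4-dimensional solitons with distinct $\zeta_2,\zeta_3,\zeta_4$}

We show that this case does not occur. Fix a point of $U$ and any orthonormal eigenbasis of $S$ there. By Lemma \ref{jacobi} it extends, along the flow line through the point, to parallel fields $E_2,E_3,E_4$ with $SE_i=\zeta_iE_i$, and each $\zeta_i$ satisfies \eqref{ric}. No frame is needed away from this line. We set
\[
K_{jk}=Rm(E_j,E_k,E_k,E_j),\qquad m=\tfrac12(\phi'-\phi H).
\]

\begin{lemma}\label{curv}
For $\{i,j,k\}=\{2,3,4\}$,
\begin{align}
K_{jk}&=\kappa+m+\phi\zeta_i,\label{K}\\
K_{jk}'&=(\zeta_j+\zeta_k)(\kappa-K_{jk}).\label{Kp}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{rad} and \eqref{basic},
\[
\kappa+K_{ij}+K_{ik}=Rc(E_i,E_i)=3\kappa+\phi'-\phi\zeta_i .
\]
Adding the versions of this equation for $j$ and $k$ and subtracting the one for $i$ gives \eqref{K}.

Next take the covariant derivative of the tensor identity \eqref{rad}. For $X,Y,Z\perp E_1$ the term containing $d\kappa$ vanishes, and we get
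\[
(\nabla_ZRm)(X,Y)E_1+Rm(X,Y)SZ=\kappa\big(\langle Y,SZ\rangle X-\langle X,SZ\rangle Y\big).
\]
With $X=E_j$ and $Y=Z=E_k$, the inner product with $E_j$ gives
\[
(\nabla_{E_k}Rm)(E_j,E_k,E_1,E_j)=\zeta_k(\kappa-K_{jk}).
\]
Since the frame is parallel, the second Bianchi identity yields
\begin{align*}
K_{jk}'&=(\nabla_{E_1}Rm)(E_j,E_k,E_k,E_j)\\
&=(\nabla_{E_k}Rm)(E_j,E_k,E_1,E_j)+(\nabla_{E_j}Rm)(E_k,E_j,E_1,E_k),
\end{align*}
and \eqref{Kp} follows.
\end{proof}

\begin{prop}\label{two}
At each point of $U$, the operator $S$ has at most two distinct eigenvalues. If it has a simple eigenvalue $a$ and a double eigenvalue $b$, then
\begin{equation}\label{key}
\phi'=(a-2b)\phi .
\end{equation}
\end{prop}

\begin{proof}
Substitute \eqref{K} into \eqref{Kp}, using \eqref{ric} and $\zeta_j+\zeta_k=H-\zeta_i$:
\[
\kappa'+m'+\phi'\zeta_i-\phi(\zeta_i^2+\kappa)=-(H-\zeta_i)(m+\phi\zeta_i).
\]
As $\phi'+\phi H-m=\frac12(\phi'+3\phi H)$, this says that $\zeta_2,\zeta_3,\zeta_4$ all solve
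\begin{equation}\label{quad}
2\phi\,\zeta^2-\tfrac12(\phi'+3\phi H)\,\zeta=\kappa'+m'-\phi\kappa+Hm .
\end{equation}
Since $\phi>0$, there are at most two roots. If $a\neq b$ are roots, their sum is given by $4\phi(a+b)=\phi'+3\phi H$. With $H=a+2b$ this is \eqref{key}.
\end{proof}

\section{4-dimensional solitons with $\zeta_2\neq\zeta_3=\zeta_4$}

Let $\Omega\subset U$ be the open set where $S$ is not a multiple of the identity. In this section we work on $\Omega$. By Proposition \ref{two} we may write $\zeta_2=a$ and $\zeta_3=\zeta_4=b$ with $a\ne b$. Since
\[
a+2b=H,\qquad a-2b=\phi'/\phi,
\]
the functions $a$ and $b$ are smooth and locally depend only on $s$. Also $m=-2b\phi$.

\begin{lemma}\label{product}
On $\Omega$ we have
\begin{equation}\label{kap}
\kappa=b\phi-ab .
\end{equation}
Near each point of $\Omega$,
\begin{equation}\label{metric}
g=ds^2+h_1(s)^2dt^2+h_2(s)^2\tilde g,\qquad h_1'/h_1=a,\quad h_2'/h_2=b,
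\end{equation}
where $h_1(s_0)=h_2(s_0)=1$ and $\tilde g$ is a 2-dimensional metric whose curvature is the constant $(\kappa+\phi'+b^2)(s_0)$.
\end{lemma}

\begin{proof}
We use the classical fact that a Codazzi tensor with two constant eigenvalues is parallel; the argument is as follows. Let $D$ be the Levi-Civita connection of $\Sigma\subset\Omega$. By \eqref{rad}, $Rm(X,Y)E_1=0$ for $X,Y$ tangent to $\Sigma$. The Codazzi equation of $\Sigma$ then shows that $\langle(D_XS)Y,Z\rangle$ is symmetric in $X,Y,Z$. If $Y$ and $Z$ are eigenvector fields for the same constant eigenvalue $c\in\{a,b\}$, then
\[
\langle(D_XS)Y,Z\rangle=\langle D_XY,\,cZ-SZ\rangle=0 .
\]
Among any three eigenvectors, two have the same eigenvalue. So $DS=0$.

By the local de Rham theorem, $g_{s_0}=dt^2+\tilde g$ is the product of a curve and a surface, tangent to the eigenspaces of $a$ and $b$. Lemma \ref{jacobi} now gives \eqref{metric}. By the Gauss equation and \eqref{K}, the intrinsic curvatures of the planes $E_2\wedge E_3$ and $E_3\wedge E_4$ of $\Sigma$ are
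\[
K_{23}+ab=\kappa-b\phi+ab,\qquad K_{34}+b^2=\kappa+\phi'+b^2 .
\]
The first vanishes because $\Sigma$ is a product, and the second is the curvature of $\tilde g$.
\end{proof}

\begin{lemma}\label{ode}
If $\lambda\ne0$, then $b=0$ on $\Omega$. If $\lambda=0$, then $b=\phi=2a$ on $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{basic}, \eqref{key} and \eqref{kap},
\begin{equation}\label{lam}
\lambda=\phi'+3\kappa=(a+b)\phi-3ab .
\end{equation}
By \eqref{ric} and \eqref{kap}, we have $(a+b)'=-(a-b)^2-2b\phi$ and $(ab)'=-(a+b)b\phi$. So the derivative of \eqref{lam} is
\[
0=\phi\big[-(a-b)^2-2b\phi+(a+b)(a-2b)+3b(a+b)\big]=2b\phi(2a-\phi).
\]
At a point where $b=0$, we have $a\neq0$, so $\lambda=a\phi\neq0$. Near a point where $b\ne0$, we have $\phi=2a$ and so $\kappa=ab$. Then \eqref{key} and \eqref{ric} give
\[
a(a-2b)=a'=-a^2-ab .
\]
As $a=\phi/2>0$, it follows that $b=2a$, and \eqref{lam} gives $\lambda=0$. This proves both assertions.
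\end{proof}

\begin{prop}\label{models}
Near each point of $\Omega$ the following hold.

{\rm (i)} If $\lambda\neq0$, then $g$ is the product of a flat surface and a surface of constant curvature $\lambda$.

{\rm (ii)} If $\lambda=0$, then $g$ and $f$ are as in Theorem \ref{local} {\rm (iii)}.
\end{prop}

\begin{proof}
We apply Lemmas \ref{product} and \ref{ode}. Recall that $s$ may be shifted by a constant.

If $\lambda\ne0$, then $b=\kappa=0$, $\phi'=\lambda$ and $a'=-a^2\neq0$. So we may take $a=1/s$. After rescaling $t$, \eqref{metric} becomes $(ds^2+s^2dt^2)+\tilde g$, and $\tilde g$ has curvature $\lambda$.

If $\lambda=0$, then $\kappa=2a^2$, $a'=-3a^2$ and $\phi'=-6a^2$. So $\kappa+\phi'+b^2=0$ and $\tilde g$ is flat. We may take $a=\frac1{3s}$, with $s>0$ since $a>0$. Then $b=f'=\frac2{3s}$. Hence $f=\frac23\ln s+C$, and $h_1$, $h_2$ are constant multiples of $s^{1/3}$, $s^{2/3}$. The constants are absorbed into $t$ and $\tilde g$.
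\end{proof}

\section{4-dimensional solitons with $\zeta_2=\zeta_3=\zeta_4$}

\begin{prop}\label{umbilic}
If $\Omega$ is empty, then near each point of $U$ we have $g=ds^2+h(s)^2\tilde g$, where $\tilde g$ has constant curvature. In particular $W=0$ on $U$.
\end{prop}

\begin{proof}
Here $S=\zeta\,{\rm Id}$, and $\zeta=H/3$ depends only on $s$. Lemma \ref{jacobi} gives the warped product form with $\tilde g=g_{s_0}$. Every orthonormal basis of $T_x\Sigma$ is an eigenbasis of $S$. So by \eqref{K} and the Gauss equation, every sectional curvature of $\tilde g$ equals the constant $(\kappa+m+\phi\zeta+\zeta^2)(s_0)$.

With $dr=ds/h$ we have $g=h^2(dr^2+\tilde g)$, and the product of a line with a space of constant curvature is locally conformally flat.
\end{proof}

\section{Classification of gradient Ricci solitons with harmonic Weyl curvature}

For any gradient Ricci soliton, complete or not, $g$ and $f$ are real analytic in harmonic coordinates; see \cite{Iv} and the argument of \cite[Proposition 2.4]{HPW}. As $M$ is connected, each of the tensors $\nabla f$ and $\nabla Rc$ therefore vanishes identically if it vanishes on a nonempty open set.

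\begin{proof}[Proof of Theorem \ref{local}]
If $f$ is constant, then \eqref{sol} gives (i). Suppose it is not, so that $U$ is dense. If $\Omega$ is empty, then $W=0$ on $M$ by Proposition \ref{umbilic} and continuity, and (iv) holds. So assume that $\Omega$ is not empty.

\smallskip
Let $\lambda\ne0$. By Proposition \ref{models} (i), $Rc$ is parallel on $\Omega$ with eigenvalues $0,0,\lambda,\lambda$. By analyticity the same is true on $M$. By the local de Rham theorem, every point of $M$ has a neighborhood isometric to a domain in $\mathbb{R}^2\times N_\lambda$. There \eqref{sol} says that $Z=\nabla(f-\frac\lambda2|x|^2)$ is parallel. Hence $Rc(Z)=0$, and $Z$ is a constant vector tangent to $\mathbb{R}^2$. Moving the origin of $\mathbb{R}^2$ to $-Z/\lambda$, we obtain $f=\frac\lambda2|x|^2+C$. This is (ii).

\smallskip
Let $\lambda=0$, and let $\Omega_0$ be a connected component of $\Omega$. By Proposition \ref{models} (ii), the function $\phi e^{3f/2}$ is locally constant on $\Omega$. Together with Lemma \ref{ode}, this shows that on $\Omega_0$
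\[
\phi=c\,e^{-3f/2},\qquad \big|S-\tfrac H3{\rm Id}\big|^2=\tfrac23(a-b)^2=\tfrac16\phi^2,
\]
for a constant $c>0$. By the first identity, every limit point of $\Omega_0$ lies in $U$. By the second, it then lies in $\Omega$. So $\Omega_0$ is both open and closed, and $\Omega_0=M$. Thus Proposition \ref{models} (ii) applies at every point, which is (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{steady}]
Type (i) is Ricci flat, and type (ii) is not steady. In type (iii), $s=2/(3\phi)$ is a positive function on all of $M$ that decreases at unit rate along the geodesic flow lines of $-E_1$, so $g$ is incomplete. For type (iv) we apply \cite{CC1,CM}: a complete locally conformally flat steady gradient soliton of dimension four is flat or, up to scaling, the Bryant soliton.
\end{proof}

\begin{remark}
By \eqref{ric}, identity \eqref{Kp} is equivalent to
\[
\bar K_{jk}'+(\zeta_j+\zeta_k)\bar K_{jk}=0
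\]
for the intrinsic sectional curvatures $\bar K_{jk}=K_{jk}+\zeta_j\zeta_k$ of the level sets. In \cite[Remark 1.5]{BHS} an evolution equation for their intrinsic \emph{Ricci} curvatures is proposed as a possible route to the eigenvalue bound. The equation for sectional curvatures needs no extra hypothesis, and it suffices in dimension four because the Ricci tensor then determines the $K_{jk}$ through \eqref{K}. That step is special to dimension four, so our argument does not reprove the higher dimensional results of \cite{K2}.
\end{remark}

\begin{remark}
Equations \eqref{ric} and \eqref{Kp} are Riemannian analogues of the propagation equations for the shear and the electric Weyl tensor of an irrotational flow in general relativity. Comparing the two is a familiar technique there; see for instance \cite{BR}.
\end{remark}

\end{document}
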